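\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fm}{\mathfrak{m}}
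\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\pD}{{}^p\mathcal{D}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\cms}{/\!\!/}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Top}{top}

\title{Cohomological integrality with coefficients for singular stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sheafified cohomological integrality isomorphism for the quotient of an arbitrary affine variety by a reductive group, with coefficients in any perverse sheaf whose hyperbolic restrictions are perverse. We assume no smoothness, symmetry or purity, and we extend the result to stacks with a good moduli space. It contains the known cases of smooth symmetric stacks and of Donaldson--Thomas sheaves. It also applies to arbitrary local systems on smooth symmetric stacks, to all conjugation equivariant perverse sheaves on a reductive group, and to the intersection complexes of symplectic singularities. For an intersection complex, our condition is necessary and sufficient for integrality to hold for all reductive subgroups. When the condition fails, we still compute the direct image of every pure Hodge module to the affine quotient.
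\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a connected reductive group $G$ act on a complex affine variety $X$. The direct image of a sheaf along $\pi\colon X/G\to X\cms G$ is usually unbounded. A \emph{cohomological integrality isomorphism} rebuilds it, by parabolic induction, from finitely many bounded objects called BPS sheaves.

The first statements of this kind were conjectured by Kontsevich and Soibelman \cite{KS11} and proved for symmetric quivers by Efimov \cite{Efi}. Meinhardt and Reineke \cite{MR} recognized the BPS invariants as intersection cohomology, and Davison and Meinhardt \cite{DM} obtained an isomorphism of sheaves, also in the presence of a potential. Hennecart passed from quivers to representations of reductive groups \cite{Hen1}. He then proved the sheafified isomorphism for the constant sheaf on a smooth symmetric affine $G$-variety \cite{Hen2}, and conjectured that his BPS complexes are shifted intersection complexes or zero. This was proved for orthogonal stacks by Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu \cite{BDIKP}, and for all symmetric stacks by Hennecart and Kinjo \cite{HK}.

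In these theorems the sheaf is, locally, the constant sheaf on a smooth stack or a sheaf of vanishing cycles built from it. We show here that integrality is a consequence of one property of the sheaf, which makes sense on any stack, however singular.

\subsection{Main results}

\subsubsection{Hyperbolically perverse sheaves}
A cocharacter $\lambda$ of $G$ has a fixed locus $X^\lambda$, an attracting locus $X^{\lambda\geq0}$, a Levi subgroup $G^\lambda$ and a parabolic subgroup $P_\lambda$. They give the induction diagram and the hyperbolic restriction functor
\begin{equation}\label{eq:diagram}
X^\lambda/G^\lambda\xleftarrow{\;q_\lambda\;}X^{\lambda\geq0}/P_\lambda\xrightarrow{\;p_\lambda\;}X/G,\qquad \Res_\lambda\coloneqq q_{\lambda*}p_\lambda^!.
\end{equation}

\begin{definition}
A perverse sheaf $\CF$ on $X/G$ is \emph{hyperbolically perverse} if $\Res_\lambda\CF$ is perverse for every $\lambda$.
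\end{definition}

We call a smooth $G$-variety \emph{numerically symmetric} if, for every $\lambda$ and every $x\in X^\lambda$, the tangent space at $x$ has as many positive as negative $\lambda$-weights. Symmetric varieties in the sense of \cite{Hen2} have this property.

\begin{proposition}[= \S\ref{sec:families}]\label{prop:examples}
The following sheaves are hyperbolically perverse.
\begin{enumerate}
\item The sheaf $\CL[\dim X/G]$, where $X$ is smooth and numerically symmetric and $\CL$ is any local system on $X/G$.
\item Every equivariant perverse sheaf constructible along the symplectic leaves, when $X$ has symplectic singularities and $G$ preserves the symplectic form. The intersection complex is an example.
\item Every perverse sheaf on the adjoint quotient $G/G$.
\end{enumerate}
The class of hyperbolically perverse sheaves is closed under extensions, direct summands and Verdier duality. If $f$ is an invariant function and $j$ is the inclusion of $\{f\neq0\}$, it is closed under $\psi_f^p$, $\varphi_f^p$, $j_*j^*$ and $j_!j^*$.
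\end{proposition}

\subsubsection{Sheafified cohomological integrality with coefficients}
For a torus $S\subset G$, we write $G^S$ for its centralizer, $W_S=N_G(S)/G^S$ and $\HO_S=\HO^*(\pt/S)$. We have the quotient map $\pi_S\colon X^S/G^S\to X^S\cms G^S$ and the finite map $\imath_S\colon X^S\cms G^S\to X\cms G$. For a general cocharacter $\lambda$ of $S$, we put
\[
\BPS_S(\CF)\coloneqq\pH^{\dim S}(\pi_{S*}\Res_\lambda\CF).
\]

\begin{theorem}[= Theorem~\ref{thm:main} and \S\ref{subsec:derived}]\label{thm:A}
Let $X$ be any affine $G$-variety and $\CF$ a hyperbolically perverse sheaf on $X/G$. The perverse sheaf $\BPS_S(\CF)$ is canonically independent of $\lambda$ and is $W_S$-equivariant. It vanishes for $S$ outside finitely many conjugacy classes. Parabolic induction gives an isomorphism
\begin{equation}\label{eq:main}
\bigoplus_{S}\bigl(\imath_{S*}\BPS_S(\CF)\otimes\HO_S[-\dim S]\bigr)^{W_S}\xrightarrow{\ \sim\ }\pi_*\CF,
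\end{equation}
where $S$ runs over the conjugacy classes of tori of $G$. If $\CF$ underlies a mixed Hodge module, this is an isomorphism of complexes of mixed Hodge modules.
\end{theorem}

In particular $\pi_*\CF$ is a direct sum of shifted perverse sheaves, although $\CF$ need not be semisimple or of geometric origin. The sign character of \cite{Hen2} is part of the $W_S$-equivariant structure (Remark~\ref{rem:sign}).

\subsubsection{Arbitrary pure coefficients}
For a pure Hodge module one can do without the hypothesis of Theorem~\ref{thm:A}, provided that free $\HO_S$-modules are replaced by finite sums of free modules. A point of $X^S$ is \emph{stable} if its $G^S$-orbit is closed and its stabilizer in $G^S/S$ is finite. Let $\CP_\lambda$ be obtained by descending the perverse cohomology of $\Res_\lambda\CF$ from the stable locus to its orbit space, and taking the intermediate extension to $X^S\cms G^S$. It is bounded. After inverting finitely many nonzero elements of $\HO_S$, the modules $\CP_\lambda\otimes\HO_S[-\dim S]$ attached to the general cocharacters of $S$ become canonically isomorphic. We let $\Lambda_S$ be their sum in this common localization (\S\ref{subsec:lattices}).

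\begin{theorem}[= Theorem~\ref{thm:pure} and Corollary~\ref{cor:IC}]\label{thm:B}
For every affine $G$-variety $X$ and every pure Hodge module $\CF$ on $X/G$, we have
\[
\pi_*\CF\cong\bigoplus_S(\imath_{S*}\Lambda_S)^{W_S}.
\]
If $\CF$ is moreover hyperbolically perverse, then $\BPS_S(\CF)=\CP_\lambda$.
\end{theorem}

For intersection complexes the hypothesis of Theorem~\ref{thm:A} is optimal in the following sense.

\begin{corollary}[= \S\ref{subsec:converse}]\label{cor:iff}
For an irreducible affine $G$-variety $X$, the following are equivalent.
\begin{enumerate}
\item The sheaf $\IC_{X/G}$ is hyperbolically perverse.
\item For every connected reductive subgroup $G'\subset G$, the direct image of $\IC_{X/G'}$ to $X\cms G'$ has a decomposition of the shape \eqref{eq:main}, for some equivariant perverse sheaves in place of the $\BPS_S$.
\end{enumerate}
Suppose that they hold and that $S$ is a central torus acting trivially on $X$. Then $\BPS_S(\IC_{X/G})$ is $\IC_{X\cms G}$ if $X=X^S$ has a stable point, and is zero otherwise.
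\end{corollary}

By Proposition~\ref{prop:examples}, both the integrality theorem of \cite{Hen2} and the identification of the BPS sheaf of $X$ with $\IC_{X\cms G}$ therefore hold for all affine symplectic singularities with a symplectic $G$-action.

\subsubsection{Stacks with a good moduli space}
Theorem~\ref{thm:stacks} extends Theorem~\ref{thm:A} to finite type stacks with affine diagonal, a good moduli space and quasi-compact graded points. In this generality we obtain a canonical isomorphism on perverse cohomology. It lifts to the derived category when global equivariant parameters exist, as is assumed in \cite{BDIKP,HK}. It applies to the Donaldson--Thomas sheaf of an oriented $(-1)$-shifted symplectic stack as soon as the stack of filtered points has virtual dimension zero, which is weaker than symmetry (Corollary~\ref{cor:DT}).

\subsection{Connection to other works}
The strongest earlier result that we know is the BPS decomposition theorem of \cite{HK}, which builds on \cite{Hen1,Hen2,BDIKP}. It treats the constant sheaf on smooth almost symmetric stacks, and deduces the $(-1)$-shifted and $0$-shifted symplectic cases. For weakly symmetric actions, the isomorphism on global sections for representations is in \cite{Hen1}, and the lower bound on perverse degrees for smooth stacks is in \cite[\S7.2]{BDIKP}. We use none of these integrality theorems.

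The proof in \cite{HK} rests on the smallness of $\pi$ and on a degree bound for shuffle formulas in the style of \cite{Efi,Hen1}. Both are specific to the constant sheaf. We replace them by Proposition~\ref{prop:key}. For a torus, this proposition follows from Artin vanishing and from the equivariant perfection argument of Atiyah--Bott and Kirwan \cite{Kir84}. We reduce a general group to its maximal torus by using the classical description of the Springer sheaf as nearby cycles, for which see \cite{Gri}.

The rest of the proof of Theorem~\ref{thm:A} is commutative algebra over $\HO^*(\pt/G)$. Lemma~\ref{lem:mackey} is a version with coefficients of the shuffle formula of \cite{KS11,Hen1}. Mackey filtrations for the induction and restriction functors on smooth stacks were constructed by Bu and Hennecart \cite{BH}.

Hyperbolic restriction is due to Braden \cite{Bra}. Its exactness under dimension estimates goes back to Mirkovi\'c--Vilonen, and was named hyperbolic semismallness by Braverman--Finkelberg--Nakajima, see \cite[\S5.5]{Nak}. Kirwan \cite{Kir86} and Woolf \cite{Woo} compared the intersection cohomology of a quotient with equivariant (intersection) cohomology. For the constant sheaf on a smooth symmetric stack, P\u adurariu \cite{Pad} described the summands of smaller support as images of inductions. Lemma~\ref{lem:generation} extends this idea to pure coefficients.

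\subsection{Notations and conventions}\label{subsec:conventions}
\begin{itemize}
\item Varieties are complex and may be reducible. Sheaves have coefficients in $\Q$. On a smooth stack $\FX$, the complex $\Q[\dim\FX]$ is perverse. If $\CF$ is perverse on $X/G$, then $\CF_X\coloneqq\CF|_X[\dim G]$ is perverse on $X$. For mixed Hodge modules we refer to \cite{Sai,Tub}. We omit Tate twists.
\item The group $G$ is connected and reductive, with maximal torus $T$ and Weyl group $W$. Disconnected groups are covered by inducing to $\GL_N$. We write $\HO_G=\HO^*(\pt/G)$ and $\Fm=\HO_G^{>0}$. We fix a positive definite $W$-invariant quadratic form on $X_*(T)_\Q$, and view it as a class $Q\in\HO_G^4$.
\item For a complex $K$ on a variety $Y$, we write $\CH(K)$ for the graded perverse sheaf $\bigoplus_i\pH^i(K)[-i]$.
\item Perverse sheaves on $Y$ have finite length and finite-dimensional morphism spaces. Their category therefore has an exact faithful functor to finite-dimensional vector spaces \cite[Theorem~5.1]{Tak}. We use such a functor to speak of elements, and to treat graded perverse sheaves with an $\HO_G$-action as graded $\HO_G$-modules. Exactness, equality of morphisms and equality of subobjects can be tested in this way.
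\end{itemize}

\section{Hyperbolic restriction and parabolic induction}

An affine $G$-variety has a closed equivariant embedding in a representation $V$. Direct image along this embedding is $t$-exact and conservative, and it commutes with the functors below. Since our sheaves may have any support, we lose nothing by assuming $X=V$. We put $Y=V\cms G$.

\subsection{Special tori}
Let $\CW$ be the multiset of $T$-weights of $V\oplus\Fg$. A subtorus of $T$ is \emph{special} if it is the neutral component of an intersection of kernels of elements of $\CW$. There are finitely many special tori, and $T$ is one of them. We let $S_\lambda$ be the smallest special torus containing the image of $\lambda\in X_*(T)$, and we say that $\lambda$ is \emph{generic in} $S_\lambda$. Thus $S_0$ is the largest central torus acting trivially on $V$.

If $\lambda$ is generic in $S$, then $V^\lambda=V^S$ and $G^\lambda=G^S$. The diagram \eqref{eq:diagram} depends only on the chamber of $\lambda$, for the hyperplane arrangement cut out by $\CW$ in $X_*(S)_\Q$. The special tori of $(V^S,G^S)$ are the special tori of $(V,G)$ that contain $S$. We write $W^S$ for the Weyl group of $G^S$, so that $W_S=\mathrm{Stab}_W(S)/W^S$. The group $W_S$ acts faithfully on $S$. We put $Y_S=V^S\cms G^S$.

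We use two theorems of Luna \cite{Lun}: the map $\imath_S\colon Y_S\to Y$ is finite, and a point of $V^S$ has closed $G^S$-orbit if and only if it has closed $G$-orbit. In particular $\imath_{S*}$ is exact and faithful on perverse sheaves.

\subsection{The induction morphisms}
Let $\CF$ be a bounded constructible complex on $V/G$ and let $\lambda$ be generic in $S$. The map $p_\lambda$ is projective, and its counit gives
\[
\Ind_\lambda\colon\imath_{S*}\pi_{S*}\Res_\lambda\CF=\pi_*p_{\lambda*}p_\lambda^!\CF\longrightarrow\pi_*\CF.
\]
For the constant sheaf on a smooth variety, this is the sheafified induction of \cite{Hen2}. We put
\[
A\coloneqq\CH(\pi_*\CF),\qquad A_\lambda\coloneqq\CH(\pi_{S*}\Res_\lambda\CF).
\]
These are modules over $\HO_G$ and $\HO_{G^S}$ respectively, and $\Ind_\lambda\colon\imath_{S*}A_\lambda\to A$ is $\HO_G$-linear.

Let $L=G^S$ and $m=\dim G/P_\lambda$. Let $k\colon V^{\lambda\geq0}\to V$ be the inclusion and $\tilde q\colon V^{\lambda\geq0}\to V^S$ the projection. The map $V/P_\lambda\to V/G$ is smooth of relative dimension $m$, and $P_\lambda/L$ is an affine space. Hence
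\begin{equation}\label{eq:res}
\Res_\lambda\CF=\tilde q_*k^!(\CF|_{V/L})[2m],\qquad(\Res_\lambda\CF)_{V^S}=\tilde q_*k^!\CF_V.
\end{equation}
Braden's theorem \cite{Bra} identifies $\tilde q_*k^!\CF_V$, formed for $\lambda$, with $\tilde q_!k^*\CF_V$, formed for $-\lambda$. So Verdier duality exchanges the restrictions for $\lambda$ and $-\lambda$, and $\Res_\lambda$ preserves purity.

\begin{lemma}\label{lem:transitivity}
Suppose that every element of $\CW$ that is nonzero on $\lambda$ has the same sign on $\nu$. Then $\Res_\nu=\Res'_\nu\circ\Res_\lambda$ and $\Ind_\nu=\Ind_\lambda\circ\,\imath_{S*}\Ind'_\nu$, where primes refer to $(V^S,G^S)$ and $\Res_\lambda\CF$.
\end{lemma}
\begin{proof}
The space $V^{\nu\geq0}$ is the inverse image of $(V^S)^{\nu\geq0}$ in $V^{\lambda\geq0}$. The group $P_\nu$ is the inverse image of $L\cap P_\nu$ in $P_\lambda$. Thus the correspondence for $\nu$ is the composite of the other two, and we apply base change.
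\end{proof}

Any cocharacter $\mu$ defines the same diagram for $(V^S,G^S)$ as such a $\nu$, namely $\nu=N\lambda+\mu$ with $N\gg0$. Together with \eqref{eq:res} and Braden's theorem, this gives the following.

\begin{corollary}\label{cor:stability}
If $\CF$ is hyperbolically perverse, then so are $\BD\CF$ and all the $\Res_\lambda\CF$. So is the perverse sheaf defined by $\CF_V$ on $V/G'$, for any connected reductive subgroup $G'\subset G$.
\end{corollary}

\begin{lemma}\label{lem:gerbe}
Let $S\subset G$ be a central torus acting trivially on a $G$-variety $U$. Let $\overline G=G/S$ and $g\colon U/G\to U/\overline G$. Every perverse sheaf $\CF$ on $U/G$ is $g^*\overline\CF[-\dim S]$ for a unique perverse sheaf $\overline\CF$. For any morphism $f$ from $U/\overline G$ to a variety, we have
\[
\CH(f_*g_*\CF)=\CH(f_*\overline\CF)\otimes_{\HO_{\overline G}}\HO_G[-\dim S].
\]
\end{lemma}
\begin{proof}
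The first assertion holds because $g$ is a gerbe under a connected group. For the second, choose characters of $G$ that restrict to a basis of $\HO_S^2$. They give $\HO_G\cong\HO_{\overline G}\otimes\HO_S$ and, by the Leray--Hirsch theorem, $g_*g^*\overline\CF\cong\overline\CF\otimes\HO_S$.
\end{proof}

\section{Two estimates for the direct image}

This section contains the geometric input for Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:key}
Let $\CF$ be hyperbolically perverse. Then $A^i=0$ for $i<0$, and $Q\colon A^i\to A^{i+4}$ is injective for $i>0$.
\end{proposition}

\subsection{A stratification for torus actions}\label{subsec:strata}
We assume here and in \S\ref{subsec:torus} that $G=T$, and we recall the instability stratification in the form that we need. For $\theta\in X_*(T)_\Q$ and a special torus $S$, let $\theta_S$ be the $Q$-orthogonal projection of $\theta$ to $X_*(S)_\Q$. We choose $\theta$ so that every $\theta_S$ is integral and generic in $S$. Then $\|\theta_S\|<\|\theta_{S'}\|$ whenever $S\subsetneq S'$.

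For $v\in V$, let $C(v)\subset X_*(T)_{\mathbf R}$ be the cone on which all the weights occurring in $v$ are nonnegative. The point of $C(v)$ nearest to $\theta$ is the projection of $\theta$ to the span of a face. It is therefore $\theta_S$ for a unique special torus $S$, and this defines a partition $V=\bigsqcup_S\Sigma_S$.

We have $\Sigma_S\subset V^{\theta_S\geq0}$. A point of $V^{\theta_S\geq0}$ outside $\Sigma_S$ lies in some $\Sigma_{S'}$ with $\|\theta_{S'}\|>\|\theta_S\|$. We order the special tori by nonincreasing $\|\theta_S\|$. The union of the strata in any initial segment is then closed. The last stratum is $\Sigma_{S_0}$, and it is open.

For $v\in V^{\theta_S\geq0}$, the tangent cone of $C(v)$ at $\theta_S$ is $C(\tilde q(v))$. Hence
\[
\Sigma_S=\tilde q^{-1}(U_S),\qquad U_S\coloneqq\{v\in V^S\mid(\theta-\theta_S,\xi)\leq0\text{ for all }\xi\in C(v)\}.
\]
If $i_S$ denotes the inclusion of $\Sigma_S$, we deduce that
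\begin{equation}\label{eq:stratum}
K_S\coloneqq\pi_*i_{S*}i_S^!\CF=(U_S/T\to Y)_*(\Res_{\theta_S}\CF)|_{U_S/T}.
\end{equation}
The same formula holds without dividing by $T$. Note that $U_S$ is the open stratum of the representation $V^S$.

By the numerical criterion \cite[Proposition~2.5]{King}, $U_S$ is the semistable locus of $V^S$ for a character of $T/S$. The neutral component of the stabilizer of $v\in U_S$ is a special torus $S'\supset S$. Since $X_*(S')\subset C(v)$, the vector $\theta-\theta_S$ is orthogonal to $X_*(S')$. So $\theta_{S'}=\theta_S$ and $S'=S$. It follows that $U_S/(T/S)$ is a Deligne--Mumford stack and that
\[
r_S\colon U_S/(T/S)\longrightarrow Y
\]
is proper. The functor $r_{S*}$ thus preserves boundedness and commutes with $\BD$.

\subsection{The case of a torus}\label{subsec:torus}

\begin{lemma}\label{lem:artin}
If $\CF$ is hyperbolically perverse, the direct image of $\CF_V|_{U_{S_0}}$ along the morphism of varieties $U_{S_0}\to Y$ lies in $\pD^{\leq0}$.
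\end{lemma}
\begin{proof}
We use induction on $\dim V$. The morphism $V\to Y$ is affine, so the direct image of $\CF_V$ lies in $\pD^{\leq0}$ by Artin vanishing \cite[Th\'eor\`eme~4.1.1]{BBD}. For $S\neq S_0$ we have $V^S\neq V$, and $\Res_{\theta_S}\CF$ is hyperbolically perverse. By the nonequivariant form of \eqref{eq:stratum} and the induction hypothesis, the direct image of $i_{S*}i_S^!\CF_V$ lies in $\pD^{\leq0}$. The direct image of $\CF_V$ with supports in $V\smallsetminus U_{S_0}$ is an iterated extension of these complexes. The complex in the statement is therefore the cone of a morphism between two objects of $\pD^{\leq0}$.
\end{proof}

\begin{lemma}\label{lem:perverse}
Let $\CF$ be hyperbolically perverse and $\CG=\Res_{\theta_S}\CF$. Then $R_S\coloneqq r_{S*}\overline\CG$ is perverse.
\end{lemma}
\begin{proof}
Let $b\colon U_S\to U_S/(T/S)$ and $n=\dim T/S$. The cohomology sheaves of $b_*\Q$ are constant, and the highest one is $\Q$ in degree $n$. Suppose that $R_S\neq0$, and let $d$ be its highest perverse degree. Since $b_*b^*\overline\CG=\overline\CG\otimes b_*\Q$, we have
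\[
\pH^d(r_{S*}b_*b^*\overline\CG[n])=\pH^d(R_S)\neq0.
\]
Now $b^*\overline\CG[n]$ is the restriction of $\CG_{V^S}$ to $U_S$. Lemma~\ref{lem:artin} for $V^S$ gives $d\leq0$. The same argument for $\BD\CG$ shows that $\BD R_S\in\pD^{\leq0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $G=T$]
By Lemma~\ref{lem:perverse}, $\HO^{>0}_{T/S}$ acts by zero on $\CH(R_S)$. Lemma~\ref{lem:gerbe} then gives an isomorphism of $\HO_T$-modules
\begin{equation}\label{eq:pieces}
\CH(K_S)=R_S\otimes\HO_S[-\dim S].
\end{equation}
We add the strata one at a time, and we claim that all connecting homomorphisms vanish. Let $A'$ be the perverse cohomology of the direct image with supports in the strata preceding $\Sigma_S$. By induction, $A'$ has a filtration whose quotients are the $\CH(K_{S'})$ with $S'$ preceding $S$. None of these $S'$ is contained in $S$. So there is an element of $\HO_T^2$ that vanishes on $S$ and on none of the $S'$. It kills $\CH(K_S)$ and is injective on $A'$. The connecting homomorphism $\CH(K_S)\to A'[1]$ is $\HO_T$-linear, hence zero.

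Thus $A$ has a finite filtration by submodules with quotients \eqref{eq:pieces}. They vanish in negative degrees. If $S$ is trivial, the quotient is concentrated in degree $0$. Otherwise $Q$ acts injectively on it, because $Q$ has nonzero restriction to $S$.
\end{proof}

\subsection{Reduction to the maximal torus}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $B\supset T$ be a Borel subgroup, let $\mathfrak n$ be the nilradical of its Lie algebra, and let $h\in\Lie T$ be regular. Consider
\[
\sigma\colon G\times^B\{(z,t)\in\Fg\times\C\mid z\in th+\mathfrak n\}\longrightarrow\Fg\times\C,\qquad(g,z,t)\mapsto(\mathrm{Ad}_g\,z,t).
\]
This map is proper and its source is smooth over $\C$. Over $\C^*$ it is a closed embedding of $G/T\times\C^*$, and over $0$ it is the Springer resolution. Let $\mathcal O$ be the constant perverse sheaf on $G/T\times\C^*\subset\Fg\times\C^*$. Then $\psi^p_t\mathcal O$ is the Springer sheaf, which has the skyscraper sheaf $\delta_0$ as a direct summand \cite{BM}.

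Let $\CG$ be the perverse sheaf on $(V\times\Fg\times\C^*)/G$ defined by $\CF_V\boxtimes\mathcal O$. Then $\psi_t^p\CG$ is defined by $\CF_V\boxtimes\psi^p_t\mathcal O$. So $\CF$, placed on $(V\times\{0\})/G$, is a direct summand of $\psi^p_t\CG$.

The support of $\CG$ is the closed substack $V/T\times\C^*$. On it, $\CG$ equals $\CF_T\boxtimes\Q[1]$, where $\CF_T$ is the perverse sheaf on $V/T$ defined by $\CF_V$. Passing to affine quotients gives a closed immersion
\[
\epsilon\colon V\cms T\times\C^*\longrightarrow(V\times\Fg)\cms G\times\C^*.
\]
The functor $\Psi\coloneqq\psi_t^p\,\epsilon_*(-\boxtimes\Q[1])$ is $t$-exact. Direct image along a good moduli space morphism commutes with nearby cycles, for all constructible complexes \cite[Corollary~A.2]{Kin}. Hence $\pi_*\CF$, viewed on $(V\times\Fg)\cms G$ through the closed immersion of $Y$, is a direct summand of
\[
\Psi\bigl((V/T\to V\cms T)_*\CF_T\bigr).
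\]
All the stacks involved lie over $\pt/G$, so the inclusion of this summand commutes with $Q$. The sheaf $\CF_T$ is hyperbolically perverse, and the proposition is known for it. Both of its assertions are preserved by $t$-exact functors and pass to direct summands.
\end{proof}

\section{Localization of the induction morphisms}\label{sec:localization}

In this section $\CF$ is any bounded constructible complex on $V/G$. We fix a special torus $S$ and a cocharacter $\lambda$ generic in $S$, and we put $L=G^S$.

\subsection{Restriction to the fixed locus}
Let $e_S\in\HO_L$ be the product of the elements of $\CW$ that are nontrivial on $S$. Let $d_\lambda\in\HO_L$ be the product of the roots that are negative on $\lambda$. It divides $e_S$. We define prime ideals
\[
I_S=\ker(\HO_L\to\HO_S),\qquad\Fp_S=\ker(\HO_G\to\HO_S).
\]
We have $\HO_L/I_S=\HO_S$ and $e_S\notin I_S$. We also put
\[
A_L\coloneqq\CH\bigl((V/L\to Y)_*\CF|_{V/L}\bigr)=A\otimes_{\HO_G}\HO_L,\qquad M_S\coloneqq\CH\bigl(\pi_{S*}\CF|_{V^S/L}\bigr).
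\]
The equality is the Leray--Hirsch theorem for $V/P_\lambda\to V/G$. The group $W_S$ acts on $\imath_{S*}M_S$, and on $A_L$ through the factor $\HO_L$. Restriction is a $W_S$-equivariant map $\rho\colon A_L\to\imath_{S*}M_S$.

By \eqref{eq:res}, forgetting supports gives an $\HO_L$-linear map $a_\lambda\colon\imath_{S*}A_\lambda\to A_L$, of the same degree as $d_\lambda$. The composite $\rho\circ a_\lambda$ is $\imath_{S*}u_\lambda$, where $u_\lambda\colon A_\lambda\to M_S$ is induced by $\tilde q_*k^!\CF\to\tilde q_*k^*\CF\to\CF|_{V^S}$. Factoring $p_\lambda$ through $V/P_\lambda$, we find
\begin{equation}\label{eq:integration}
\Ind_\lambda=\Bigl(\id_A\otimes\int_\lambda\Bigr)\circ a_\lambda,\qquad\text{where}\quad\int_\lambda f=\sum_{w\in W/W^S}w(f/d_\lambda)
\end{equation}
is the integration map $\HO_L\to\HO_G$ over $G/P_\lambda$.

\begin{lemma}\label{lem:localization}
The kernels and cokernels of $a_\lambda$ and $\rho$ are killed by $e_S$.
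\end{lemma}
\begin{proof}
The third term in the triangle defining $a_\lambda$ comes from $j_*j^*\CF$, where $j$ is the inclusion of $(V\smallsetminus V^{\lambda\geq0})/L$. On this stack the vector bundle with fibre $V/V^{\lambda\geq0}$ has a nowhere vanishing section. Its Euler class is therefore zero, and it divides $e_S$. For $\rho$ we argue in the same way with $j_!j^*\CF$, where $j$ is the inclusion of $(V\smallsetminus V^S)/L$.
\end{proof}

We obtain a degree-preserving isomorphism of ind-objects on $Y_S$,
\begin{equation}\label{eq:kappa}
\kappa_\lambda\coloneqq d_\lambda^{-1}u_\lambda\colon A_\lambda[e_S^{-1}]\xrightarrow{\ \sim\ }M_S[e_S^{-1}].
\end{equation}
We identify $\imath_{S*}M_S[e_S^{-1}]$ with $A_L[e_S^{-1}]$ by $\rho$. We also write $\kappa_\lambda$ for the resulting map from $\imath_{S*}A_\lambda$ to the localization $(A_L)_{I_S}$ at the prime $I_S$.

\subsection{Induction at the generic point of a torus}

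\begin{lemma}\label{lem:mackey}
The map $A_{\Fp_S}\to(A_L)_{I_S}$ is injective. If $x\in\imath_{S*}A_\lambda$ is killed by $I_S$, then
\[
\Ind_\lambda(x)=\sum_{w\in W_S}w\,\kappa_\lambda(x)\qquad\text{in }(A_L)_{I_S}.
\]
\end{lemma}
\begin{proof}
Let $J=\ker(\HO_T\to\HO_S)$. The maps $(\HO_G)_{\Fp_S}\to(\HO_L)_{I_S}\to(\HO_T)_J$ are flat and local, hence faithfully flat. This proves the first assertion, and it allows us to check the formula in $(A\otimes_{\HO_G}\HO_T)_J$.

By \eqref{eq:integration}, we have $\Ind_\lambda(d_\lambda x)=\sum_{w\in W/W^S}w\,a_\lambda(x)$. The term $w\,a_\lambda(x)$ is killed by $w(I_S)$, whose zero set in $\Lie T$ is $w(\Lie S)$. So it vanishes after localization at $J$ unless $w(S)=S$. This proves the formula for $d_\lambda x$, and likewise for $d_\lambda fx$ with $f\in\HO_L$.

The domain $\HO_S$ is finite over $\HO_G/\Fp_S$, and $d_\lambda$ is nonzero in it. Hence there are $h\in\HO_G\smallsetminus\Fp_S$ and $f\in\HO_L$ with $h\equiv d_\lambda f$ modulo $I_S$. The formula holds for $hx$, both sides are $\HO_G$-linear, and $h$ is invertible in the localization.
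\end{proof}

\begin{lemma}\label{lem:cokernel}
The quotient of $A$ by the images of all the $\Ind_\lambda$ with $\lambda\neq0$ is killed by a power of $\Fm$.
\end{lemma}
\begin{proof}
For $f\in\HO_L$, put $t_S(f)=\sum_{w\in W/W^S}w(e_Sf)\in\HO_G$. By Lemma~\ref{lem:localization} and \eqref{eq:integration}, the image of $\Ind_\lambda$ contains $t_S(f)A$. By the Nullstellensatz, it suffices to show that the $t_S(f)$ with $S\neq1$ have no common zero $\xi\neq0$ in $\Lie T$.

Let $S$ be the smallest special torus with $\xi\in\Lie S$. Then $S\neq1$ and $e_S(\xi)\neq0$. The stabilizer of $\xi$ in $W$ is generated by reflections, so it is $W^S$. We can thus find $f\in\HO_L\otimes\C$ that equals $1$ at $\xi$ and $0$ at the other points of $W\xi$. Then $t_S(f)(\xi)=e_S(\xi)\neq0$.
\end{proof}

\section{Sheafified cohomological integrality for hyperbolically perverse sheaves}

For an ideal $I$, we write $\Gamma_I$ for the submodule of elements killed by a power of $I$. If $\lambda$ is generic in $S$, we put $B_\lambda\coloneqq A_\lambda^{\dim S}$.

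\subsection{The isomorphism on perverse cohomology}

\begin{theorem}\label{thm:main}
Let $\CF$ be hyperbolically perverse on $V/G$. Let $\lambda$ and $\mu$ be generic in a special torus $S$.
\begin{enumerate}
\item We have $A_\lambda^i=0$ for $i<\dim S$, and $I_SB_\lambda=0$. Multiplication identifies $N_\lambda\coloneqq B_\lambda\otimes\HO_S[-\dim S]$ with $\Gamma_{I_S}A_\lambda$.
\item There is a unique isomorphism $c\colon B_\lambda\to B_\mu$ such that $\Ind_\mu\circ\,\imath_{S*}(c\otimes\id)=\Ind_\lambda$ on $\imath_{S*}N_\lambda$.
\item There is a unique $W_S$-equivariant structure on $B_\lambda$ such that $\Ind_\lambda\colon\imath_{S*}N_\lambda\to A$ is invariant under the diagonal action.
\item Choose one special torus $S$ in each $W$-orbit, and a cocharacter $\lambda$ generic in it. Then the inductions give an isomorphism $\bigoplus_S(\imath_{S*}N_\lambda)^{W_S}\to A$.
\end{enumerate}
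\end{theorem}

\begin{proof}
We use induction on $\dim T-\dim S_0$. The induction diagrams for $G$ are the base changes of those for $\overline G=G/S_0$. By Lemma~\ref{lem:gerbe}, all the modules and maps in the statement come from those for $\overline\CF$ by applying $-\otimes_{\HO_{\overline G}}\HO_G[-\dim S_0]$. We may therefore assume that $S_0=1$.

By Corollary~\ref{cor:stability} and the induction hypothesis, the theorem holds for $\Res_\lambda\CF$ on $V^\lambda/G^\lambda$ whenever $\lambda\neq0$. In particular, (1) holds for $S\neq1$. For $S=1$, the assertions (2) and (3) are trivial, and (1) is proved in Step~5. In Steps 1 to 3 we assume that $S\neq1$.

\emph{Step 1: uniqueness.} By (1) and \eqref{eq:kappa}, the map $\kappa_\lambda\colon\imath_{S*}N_\lambda\to(A_L)_{I_S}$ is injective. Its image lies in the submodule $E$ of elements killed by $I_S$. This is a vector space over the fraction field of $\HO_S$, with a semilinear action of $W_S$. As $W_S$ acts faithfully on this field, the linear independence of field automorphisms shows that, for $x\in E$,
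\begin{equation}\label{eq:dedekind}
\sum_{w\in W_S}w(fx)=0\ \text{ for all }f\in\HO_S\quad\Longrightarrow\quad x=0.
\end{equation}
By Lemma~\ref{lem:mackey} and \eqref{eq:dedekind}, an isomorphism $c$ as in (2) satisfies $\kappa_\mu\circ c=\kappa_\lambda$. It is therefore unique. In the same way, let $w\in W_S$ and let $\tau$ be an automorphism of $\imath_{S*}B_\lambda$. Then
\begin{equation}\label{eq:equivariance}
\Ind_\lambda(\tau b\otimes wf)=\Ind_\lambda(b\otimes f)\ \text{ for all }b,f\quad\Longrightarrow\quad\kappa_\lambda\circ\tau=w\circ\kappa_\lambda.
\end{equation}

\emph{Step 2: existence in \textup{(2)}.} Suppose first that $\dim S=1$, and write $\HO_S=\Q[u]$. Since $S\neq S_0$, the image of $e_S$ in $\HO_S$ is a nonzero multiple of a positive power of $u$. So $\kappa_\lambda$ is an isomorphism
\[
B_\lambda\otimes\Q[u^{\pm1}][-1]\xrightarrow{\ \sim\ }\Gamma_{I_S}\bigl(M_S[e_S^{-1}]\bigr).
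\]
It identifies $B_\lambda$ with the part of degree $1$ of the right-hand side, which does not depend on $\lambda$. We put $c=\kappa_\mu^{-1}\kappa_\lambda$.

Let $a\in A$ be a homogeneous element of the image of $\Ind_\mu\circ\,\imath_{S*}(c\otimes\id)-\Ind_\lambda$. It is killed by $\Fp_S$, and it vanishes in $A_{\Fp_S}$ by Lemma~\ref{lem:mackey}. Its annihilator is thus a homogeneous ideal strictly containing $\Fp_S$. Since $\HO_G/\Fp_S$ is a graded domain of dimension one, a power of $Q$ kills $a$. But $a$ has positive degree, so $a=0$ by Proposition~\ref{prop:key}.

Now suppose that $\dim S\geq2$. It is enough to treat $\lambda$ and $\mu$ in adjacent chambers. Let $\nu\neq0$ lie in the interior of their common wall. By Lemma~\ref{lem:transitivity}, both $\Ind_\lambda$ and $\Ind_\mu$ factor through $\Ind_\nu$. We take the isomorphism $c$ given by the theorem for $\Res_\nu\CF$.

\emph{Step 3: existence in \textup{(3)}.} Let $w\in W_S$. A lift of $w$ to $N_G(T)$ identifies the diagrams \eqref{eq:diagram} for $\lambda$ and $w\lambda$ over $V/G$. It gives an isomorphism $w_*B_\lambda\cong B_{w\lambda}$ compatible with induction. Composing with $c$, we get $w_*B_\lambda\cong B_\lambda$. The direct image $\tau_w$ of this isomorphism satisfies the hypothesis of \eqref{eq:equivariance}. Hence $\kappa_\lambda\tau_w=w\kappa_\lambda$. This shows that $\tau_w$ is independent of the lift and that $w\mapsto\tau_w$ is an action. Since $\imath_{S*}$ is faithful, we have an equivariant structure on $B_\lambda$.

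\emph{Step 4: injectivity.} Let $N$ be the sum of the terms of (4) with $S\neq1$. Suppose that a nonzero element $(x_S)$ of $N$ maps to $0$ in $A$. Take $S$ of maximal dimension with $x_S\neq0$. If $S'\neq S$ and $x_{S'}\neq0$, then no conjugate of $S'$ contains $S$. So $\Fp_{S'}\not\subset\Fp_S$, and the image of $x_{S'}$ vanishes in $A_{\Fp_S}$. Lemma~\ref{lem:mackey} and the equivariance of $\kappa_\lambda$ now give $|W_S|\,\kappa_\lambda(x_S)=0$. This contradicts the injectivity of $\kappa_\lambda$. We regard $N$ as a submodule of $A$.

\emph{Step 5: the complement.} Let $\lambda\neq0$. By (4) for $\Res_\lambda\CF$ and Lemma~\ref{lem:transitivity}, the image of $\Ind_\lambda$ is a sum of images of modules $N_\nu$ with $\nu\neq0$. These images lie in $N$, by (2), (3) and conjugation by $W$. Lemma~\ref{lem:cokernel} then shows that $A/N$ is killed by a power of $\Fm$. Local cohomology gives an exact sequence of graded modules
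\[
\Gamma_\Fm N\longrightarrow\Gamma_\Fm A\longrightarrow A/N\longrightarrow H^1_\Fm(N).
\]
The module $N$ is a direct summand of a sum of copies of modules $\HO_S[-\dim S]$ with $S\neq1$. As $\HO_S$ is a polynomial ring that is finite over $\HO_G$, we have $H^i_\Fm(\HO_S)=0$ for $i\neq\dim S$. For $\dim S=1$, the module $H^1_\Fm(\HO_S)=\Q[u^{\pm1}]/\Q[u]$ lives in degrees $\leq-2$. Thus $\Gamma_\Fm N=0$, and $H^1_\Fm(N)$ lives in degrees $\leq-1$.

By Proposition~\ref{prop:key}, $A/N$ lives in degrees $\geq0$. The last arrow is therefore zero, and $A=N\oplus\Gamma_\Fm A$. The same proposition gives $\Gamma_\Fm A\subset A^0$, while $N$ lives in positive degrees. Hence $\Gamma_\Fm A=A^0$. This is a submodule concentrated in one degree, so $\Fm$ kills it. We have proved (1) for $S=1$, and (4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:derived}
Conjugacy classes of tori of $G$ correspond to $W$-orbits of subtori of $T$. If $S$ is not special, a general cocharacter of $S$ is generic in a special torus of larger dimension. Then $\BPS_S(\CF)=0$ by Theorem~\ref{thm:main}(1).

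If $S$ is special, then $\BPS_S(\CF)=B_\lambda$, and truncation gives a morphism $B_\lambda[-\dim S]\to\pi_{S*}\Res_\lambda\CF$. Choose characters of $G^S$ that restrict to a basis of $\HO_S^2$. Multiplying by monomials in them extends this morphism to $N_\lambda$. We apply $\imath_{S*}$, restrict to the $W_S$-invariant summand and compose with $\Ind_\lambda$. This defines \eqref{eq:main}. It is a morphism of bounded below complexes, and it is an isomorphism on perverse cohomology by Theorem~\ref{thm:main}(4). So it is an isomorphism.

All the morphisms used, including the $\kappa_\lambda$ and hence the isomorphisms $c$, are built from adjunctions and Chern classes. They lift to mixed Hodge modules, and being an isomorphism can be tested on the underlying complexes. \qed

\section{The direct image of a pure Hodge module}

In this section $\CF$ is a pure Hodge module of weight $\omega$ on $V/G$. We do not assume that it is hyperbolically perverse. We use the following facts on weights \cite{Sai,Tub}. A pure complex is a direct sum of shifted simple Hodge modules. There is no nonzero morphism from a complex of weights $<\omega$ to a complex of weights $\geq\omega$. An upper bound on weights can be checked on stalks. Finally, $\pi_*$ preserves purity and satisfies base change \cite[Theorem~1.1]{Kin}.

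\subsection{The modules $\Lambda_S$}\label{subsec:lattices}
Let $\lambda$ be generic in $S$. The stable locus of $V^S$ is the inverse image of an open subset $j\colon Y_S^\st\to Y_S$. The graded Hodge module $A_\lambda$ is semisimple. We let $A_\lambda^\st=j_{!*}j^*A_\lambda$ be the sum of its simple summands whose support meets $Y_S^\st$.

The pure complex $\Res_\lambda\CF$ is the sum of its shifted perverse cohomology objects. Each of them descends to $V^S/(G^S/S)$ by Lemma~\ref{lem:gerbe}. Over $Y_S^\st$, this stack is Deligne--Mumford with coarse space $Y_S^\st$, and direct image is $t$-exact. We let $\CP_\lambda$ be the intermediate extension of the graded object on $Y_S^\st$ so obtained. By $t$-exactness, $\HO^{>0}_{G^S/S}$ acts by zero on it. Lemma~\ref{lem:gerbe} gives
\[
A_\lambda^\st\cong\CP_\lambda\otimes\HO_S[-\dim S],\qquad I_SA_\lambda^\st=0.
\]
The isomorphisms $\kappa_\mu^{-1}\kappa_\lambda$ preserve supports. So $\kappa_\lambda(A_\lambda^\st[e_S^{-1}])$ does not depend on $\lambda$, and it is a torsion-free $\HO_S$-module. It contains
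\[
\Lambda_S\coloneqq\sum_{\lambda\text{ generic in }S}\kappa_\lambda(A_\lambda^\st).
\]
This sum has one term for each chamber, and $W_S$ permutes the terms. If $S$ is not special, then $V^S$ has no stable point and we put $\Lambda_S=0$.

The \emph{type} of $y\in Y$ is the conjugacy class of the maximal tori of $G_x$, where $Gx$ is the closed orbit over $y$. It is the class of a special torus. By Luna's theorems, the type of $y$ contains a conjugate of $S$ if and only if $y\in\imath_S(Y_S)$, and the points of $\imath_S(Y_S^\st)$ have type $S$. The type is therefore constant on a dense open subset of any irreducible subvariety. The type of a simple Hodge module is the type of a general point of its support. We let $A^{(S)}\subset A$ be the sum of the simple summands of type $S$. It is an $\HO_G$-submodule.

\subsection{Two lemmas on weights}

\begin{lemma}\label{lem:generation}
We have $A^{(S)}=\sum_\lambda\Ind_\lambda(\imath_{S*}A_\lambda^\st)$, where $\lambda$ runs over the cocharacters generic in $S$.
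\end{lemma}
\begin{proof}
All simple summands of $\imath_{S*}A_\lambda^\st$ have type $S$, and conjugate tori give the same images in $A$. It thus suffices to show that the images of all the $A_\lambda^\st$ span $A$. We use Lemma~\ref{lem:transitivity} and induction on $\dim T-\dim S_0$. We then only need to show that a shifted simple summand $\CE\to\pi_*\CF$ supported outside $Y^\st_{S_0}$ factors through a sum of inductions $\Ind_\lambda$ with $S_\lambda\neq S_0$.

Let $p$ be the disjoint union of the finitely many maps $p_\lambda$ with $S_\lambda\neq S_0$. By the Hilbert--Mumford criterion, its image is the complement of the stable locus, which contains the support of $\pi^*\CE$. Let $\mathcal C$ be the cone of $\Q\to p_*\Q$. We have a triangle
\[
\pi^*\CE\otimes\mathcal C[-1]\longrightarrow\pi^*\CE\longrightarrow p_*p^*\pi^*\CE\longrightarrow.
\]
At a point of the image of $p$, the stalk of $\mathcal C$ is the reduced cohomology of a nonempty projective variety, which has weights $\leq0$. So the first term has weights $\leq\omega-1$, and it has no nonzero morphism to $\CF$. The adjoint morphism $\pi^*\CE\to\CF$ thus factors through $p_*p^*\pi^*\CE$. By adjunction it factors through the counit $p_*p^!\CF\to\CF$, as required.
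\end{proof}

\begin{lemma}\label{lem:torsionfree}
Every $h\in\HO_G\smallsetminus\Fp_S$ acts injectively on $A^{(S)}$.
\end{lemma}
\begin{proof}
Let $i\colon Z\to Y$ be the support of a simple summand of type $S$. Let $A^Z$ be the sum of the simple summands of $A$ with support $Z$. It suffices to treat $A^Z$. Take a very general point $y\in Z$, and put $K=\pi_*\CF$.

Consider the $\HO_G$-linear map $\HO^*((i^!K)_y)\to\HO^*(K_y)$. It is bijective on the summands of $K$ with support $Z$. It is zero on the other summands, by the support conditions for intersection complexes. Its image is therefore the stalk $A^Z_y$. Thus $A_y^Z$ is an $\HO_G$-submodule of $\HO^*(K_y)$, and its part in $\HO^n(K_y)$ is pure of weight $\omega+n$.

Let $V_y\subset V$ be the fibre over $y$. Fix a maximal compact subgroup $G_c\subset G$ and an invariant Hermitian norm on $V$, and let $x\in V_y$ have minimal norm. By the Kempf--Ness theorem \cite{KN}, the orbit $Gx$ is closed, and the differential of $\|\cdot\|^2$ at $v\in V_y$ vanishes on $\Fg\cdot v$ only if $v\in G_cx$. The singular support of an equivariant complex annihilates the tangent spaces to the orbits. The microlocal Morse lemma \cite[Corollary~5.4.19]{KSch} then shows that $\HO^*(V_y,\CF)$ and $\HO^*(Gx,\CF)$ both restrict isomorphically to $\HO^*(G_cx,\CF)$. Together with base change, this gives
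\[
\HO^*(K_y)=\HO^*(V_y/G,\CF)=\HO^*(\pt/G_x,\CF_x).
\]

For a complex $M$ of weights $\leq\omega$ on $\pt/G_x$, the space $\HO^n(\pt/G_x,M)$ has weights $\leq\omega+n$. Put $\Top(M)=\bigoplus_n\mathrm{gr}^W_{\omega+n}\HO^n(\pt/G_x,M)$. The complex $\CF_x$ has weights $\leq\omega$, and we have shown that $A^Z_y$ embeds in $\Top(\CF_x)$. For each $l$, the sequence
\[
0\to\Top(\tau^{<l}\CF_x)\to\Top(\tau^{\leq l}\CF_x)\to\Top(\HO^l(\CF_x)[-l])
\]
is exact, because the connecting map into degree $n$ starts from weights $\leq\omega+n-1$. The last term embeds in a free module over $\HO_{G_x^\circ}$. After conjugation, this ring is a subring of the domain $\HO_S$, in which $h$ is nonzero. By induction on $l$, the element $h$ is injective on $\Top(\CF_x)$. It is therefore injective on $A^Z_y$, and hence on $A^Z$.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{thm:pure}
We have $A^{(S)}\cong(\imath_{S*}\Lambda_S)^{W_S}$ for all $S$, and $\pi_*\CF\cong\bigoplus_S(\imath_{S*}\Lambda_S)^{W_S}$.
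\end{theorem}
\begin{proof}
Consider the two morphisms
\[
A^{(S)}\xleftarrow{\ \sum_\lambda\Ind_\lambda\ }\bigoplus_\lambda\imath_{S*}A_\lambda^\st\xrightarrow{\ \sum_\lambda\sum_{w\in W_S}w\kappa_\lambda\ }(\imath_{S*}\Lambda_S)^{W_S},
\]
where $\lambda$ runs over the chambers of $S$. The first is surjective by Lemma~\ref{lem:generation}, and the second by definition. Both targets embed in $(A_L)_{I_S}$. For the first this follows from Lemmas~\ref{lem:torsionfree} and~\ref{lem:mackey}, and for the second from the torsion-freeness of $\Lambda_S$. By Lemma~\ref{lem:mackey}, the two morphisms agree in $(A_L)_{I_S}$. They therefore have the same kernel. The last assertion follows from the purity of $\pi_*\CF$.
\end{proof}

\begin{corollary}\label{cor:IC}
If $\CF$ is pure and hyperbolically perverse, then $B_\lambda=\CP_\lambda$.
\end{corollary}
\begin{proof}
The two sides agree over $Y_S^\st$. Apply Lemma~\ref{lem:torsionfree} to $\Res_\lambda\CF$ on $V^S/G^S$. A simple summand of $A_\lambda$ supported outside $Y_S^\st$ has a type $S'\supsetneq S$. Some element of $I_S$ has nonzero restriction to $S'$, and so does not kill this summand. Since $I_SB_\lambda=0$, the sheaf $B_\lambda$ has no such summand.
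\end{proof}

\begin{remark}\label{rem:sign}
Let $X$ be smooth and symmetric, and let $\CF=\Q[\dim X/G]$. Then $\Res_\lambda\CF$ is the constant perverse sheaf on $X^S/G^S$. So $\BPS_S(\CF)$ is the sum of the intersection complexes of the components of $X^S\cms G^S$ that have a stable point. On such a component, $u_\lambda$ is multiplication by the Euler class of the negative part $\mathcal N^{\lambda<0}$ of the normal bundle. Generically, $\kappa_\lambda$ is thus multiplication by the rational function $k_\lambda=e(\mathcal N^{\lambda<0})/d_\lambda$ on $\Lie S$. By \eqref{eq:equivariance}, the stabilizer of the component in $W_S$ acts by the natural action twisted by $w(k_\lambda)/k_\lambda$. This is the character $\varepsilon$ of \cite{Hen2}. We recover the main theorem of \cite{Hen2} in the strong form of \cite{HK}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:iff}}\label{subsec:converse}
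The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:A} and Corollary~\ref{cor:stability}. The last assertion follows from Corollary~\ref{cor:IC}.

Assume (2), take $\lambda\neq0$, and replace $G$ by the image $G'$ of $\lambda$. By (2), the direct image is $R_0\oplus R_1\otimes\HO_{G'}[-1]$ with $R_0$ and $R_1$ perverse. So $A$ vanishes in negative degrees and in positive even degrees.

Let $R_{\pm}$ be the complex $\tilde q_*k^!\IC_X$ formed for $\pm\lambda$. Purity and Lemma~\ref{lem:gerbe} give $A_{\pm\lambda}\cong\CH(R_\pm)\otimes\HO_{G'}[-1]$. This free module embeds in $A$ by Lemma~\ref{lem:localization}. If $\pH^n(R_\pm)\neq0$, then $A^{n+1+2l}\neq0$ for all $l\geq0$. So $n$ is even and $n\geq-1$, that is, $R_\pm\in\pD^{\geq0}$. Since $\BD R_+=R_-$, both complexes are perverse. We conclude by \eqref{eq:res}. \qed

\section{Stacks with a good moduli space}

\subsection{Faces}
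Let $\FX$ be an algebraic stack of finite type with affine diagonal and a good moduli space $\pi\colon\FX\to Y$. We assume that it has quasi-compact graded points, that is, the connected components of the stacks $\Map(\pt/\Gm^n,\FX)$ are quasi-compact. We have the correspondence
\[
\Grad\FX=\Map(\pt/\Gm,\FX)\xleftarrow{\;q\;}\Filt\FX=\Map(\mathbf A^1/\Gm,\FX)\xrightarrow{\;p\;}\FX
\]
of \cite{HL}. A perverse sheaf $\CF$ on $\FX$ is \emph{hyperbolically perverse} if $q_*p^!\CF$ is perverse.

By \cite[Theorem~4.12]{AHR}, there is an \'etale cover $Y'\to Y$ with $\FX\times_YY'=X/G$, where $X$ is affine and $G=\GL_N$. The mapping stacks above commute with this base change. By \cite[Theorem~1.4.8]{HL}, we have
\begin{equation}\label{eq:grad}
\Map(\pt/\Gm^n,X/G)=\bigsqcup_\phi X^\phi/G^\phi,
\end{equation}
where $\phi$ runs over the conjugacy classes of homomorphisms $\Gm^n\to G$. Likewise, the correspondence for $X/G$ is the disjoint union of the diagrams \eqref{eq:diagram}. The definition is thus \'etale local on $Y$, and it agrees with the previous one.

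We use an integral version of the nondegenerate faces of \cite{BDIKP}. A \emph{face} $\alpha$ of rank $n$ is a connected component $\FX_\alpha$ of $\Map(\pt/\Gm^n,\FX)$ on which the homomorphisms $\Gm^n\to\mathrm{Aut}(x)$ are injective. The group $\GL_n(\Z)$ permutes the faces of rank $n$, and we let $W_\alpha$ be the stabilizer of $\alpha$.

Over $Y'$, a face is a finite union of components of \eqref{eq:grad}. Hence $W_\alpha$ is finite, and there is a good moduli space $\pi_\alpha\colon\FX_\alpha\to Y_\alpha$ with a finite map $\imath_\alpha\colon Y_\alpha\to Y$. For the same reason, any $\lambda\in\Z^n$ outside finitely many hyperplanes identifies $\FX_\alpha$ with a component of $\Grad\FX$, and $p$ is proper over this component. So $\Res_\lambda$ and $\Ind_\lambda$ are defined, and we put
\[
\BPS_\alpha(\CF)=\pH^n(\pi_{\alpha*}\Res_\lambda\CF).
\]
A \emph{global equivariant parameter} for $\alpha$ is a family of line bundles on $\FX_\alpha$ whose $\Gm^n$-weights form a basis of $\Q^n$. Such parameters exist on quotient stacks \cite[Lemma~9.1.3]{BDIKP}.

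\subsection{Cohomological integrality}

\begin{theorem}\label{thm:stacks}
Let $\CF$ be hyperbolically perverse on $\FX$. The sheaf $\BPS_\alpha(\CF)$ is canonically independent of $\lambda$ and is $W_\alpha$-equivariant. Induction gives a canonical isomorphism
\[
\bigoplus_{n\geq0}\ \bigoplus_\alpha\bigl(\imath_{\alpha*}\BPS_\alpha(\CF)\otimes\HO_{\Gm^n}[-n]\bigr)^{W_\alpha}\xrightarrow{\ \sim\ }\CH(\pi_*\CF),
\]
where $\alpha$ runs over the $\GL_n(\Z)$-orbits of faces of rank $n$. Only finitely many terms are nonzero. If the faces have global equivariant parameters, this lifts to an isomorphism with $\pi_*\CF$.
\end{theorem}
\begin{proof}
Equivariant parameters exist over $Y'$, where they are given by characters of the groups $G^\phi$. Their Chern classes define a map
\begin{equation}\label{eq:parameter}
\BPS_\alpha(\CF)\otimes\HO_{\Gm^n}[-n]\longrightarrow\CH(\pi_{\alpha*}\Res_\lambda\CF)
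\end{equation}
over $Y'$. We claim that, over any affine \'etale chart, this map is independent of the parameter. It suffices to show that $c_1(\CL)$ kills $\BPS_\alpha(\CF)$ when $\CL$ is a line bundle of weight zero on a component of $X^\phi/G^\phi$.

Write this component as $\tilde X/(G^\phi\times\Gm)$, where the affine variety $\tilde X$ is the $\Gm$-torsor of $\CL$. The central torus $S=\phi(\Gm^n)$ acts trivially on $\tilde X$. Embed $\tilde X$ in a representation on which $S$ acts trivially, and apply Theorem~\ref{thm:main}(1) to the zero cocharacter. If $S\neq S_0$, the BPS sheaf is zero. If $S=S_0$, it is killed by $I_S$. This ideal contains the character of the factor $\Gm$, whose class is $\pm c_1(\CL)$. The claim follows.

Morphisms of perverse sheaves satisfy \'etale descent, so \eqref{eq:parameter} is defined on $Y_\alpha$. The isomorphisms $c$ of Theorem~\ref{thm:main}(2) exist over $Y'$, and they descend by uniqueness. Combined with the action of $\GL_n(\Z)$ on the pairs $(\alpha,\lambda)$, they give the equivariant structures, as in Step~3.

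We obtain an action of $\GL_n(\Z)$ on the sum of the $\imath_{\alpha*}\BPS_\alpha(\CF)\otimes\HO_{\Gm^n}[-n]$ over all faces of rank $n$, and induction is invariant under it. The part of rank $n$ in the statement is the object of coinvariants. This description commutes with base change to $Y'$. In \eqref{eq:grad}, the $\GL_n(\Z)$-orbits of injective $\phi$ are the conjugacy classes of $n$-dimensional tori $S\subset G$, and the stabilizers are the groups $W_S$. So over $Y'$ our map is the isomorphism of Theorem~\ref{thm:main}(4). The last assertion is proved as in \S\ref{subsec:derived}.
\end{proof}

\begin{corollary}\label{cor:DT}
Suppose that $\FX$ is the classical truncation of an oriented $(-1)$-shifted symplectic stack whose derived stack of filtered points has virtual dimension zero. Then Theorem~\ref{thm:stacks} applies to the Donaldson--Thomas sheaf $\varphi_\FX$.
\end{corollary}
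\begin{proof}
Kinjo, Park and Safronov \cite[Theorem~B]{KPS} proved that $q_*p^!\varphi_\FX$ is the Donaldson--Thomas perverse sheaf of $\Grad\FX$, shifted by this virtual dimension. See also Descombes \cite{Des}.
\end{proof}

\section{Families of hyperbolically perverse sheaves}\label{sec:families}

We prove Proposition~\ref{prop:examples}. Here $X$ is again any affine $G$-variety. By \eqref{eq:res}, we have to show that $\tilde q_*k^!\CF_X$ is perverse for every $\lambda$.

\subsection{Smooth varieties, groups and operations}
Let $X$ be smooth. Along a component of $X^\lambda$, let $n_+$ and $n_-$ be the numbers of positive and negative normal weights. The attracting locus is smooth of codimension $n_-$, and it is a fibration in affine spaces over the component. Hence
\[
\tilde q_*k^!\CL[\dim X]=\CL|_{X^\lambda}[\dim X^\lambda+n_+-n_-].
\]
This proves (1). Every component of $X^\lambda$ contains a point with closed $G$-orbit, by Luna's theorem. So $n_+=n_-$ when $X$ is symmetric.

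Assertion (3) is the $t$-exactness of parabolic restriction on $G/G$, proved by Bezrukavnikov and Yom Din \cite{BYD}.

Closure under extensions and summands is clear, and closure under $\BD$ is in Corollary~\ref{cor:stability}. Hyperbolic restriction commutes with nearby and vanishing cycles of invariant functions \cite[Proposition~5.4.1]{Nak}. It commutes with $j_*j^*$ by base change, because $f\circ k=f\circ\tilde q$. These functors are $t$-exact, as $j$ is affine. The case of $j_!j^*$ follows by duality.

\subsection{Symplectic singularities}
Let $X$ have symplectic singularities in the sense of Beauville \cite{Bea}: it is normal, and its smooth locus has a symplectic form that extends to a resolution. Such singularities are rational \cite[Proposition~1.3]{Bea}. By Kaledin \cite[Theorem~2.3]{Kal}, $X$ has finitely many symplectic leaves, and the normalization of the closure of each leaf has symplectic singularities. We assume that $G$ preserves the form. It then preserves each leaf.

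Fix $\lambda$. For $y\in X^\lambda$, let $\Omega_y$ be the leaf through $y$, and let $d_y$ be the dimension of $\Omega_y^\lambda$ at $y$.

\begin{lemma}\label{lem:semismall}
For every leaf $\Omega$, we have $2\dim(\Omega\cap\tilde q^{-1}(y))\leq\dim\Omega-d_y$.
\end{lemma}
\begin{proof}
Let $Z$ be an irreducible component of $\Omega\cap\tilde q^{-1}(y)$. We first show that $Z$ is isotropic. Let $\tilde\Omega\to\overline\Omega$ be an equivariant projective resolution that is an isomorphism over $\Omega$. The symplectic form of $\Omega$ extends to a closed invariant form $\eta$ on $\tilde\Omega$.

The form $\eta$ pulls back to zero on any smooth projective variety mapping to $\tilde\Omega$. We recall the usual argument (compare \cite[Lemma~2.9]{Kal}). The normalization of $\overline\Omega$ is affine with rational singularities, so $\HO^2(\tilde\Omega^{\mathrm{an}},\mathcal O)=0$. The conjugate of $\eta$ is therefore $\bar\partial$-exact, and we conclude by Hodge theory on the projective variety.

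By properness, each point of $Z$ has a limit under $\lambda$ in $\tilde\Omega$, which lies in the fibre over $y$. A dense open subset of $Z$ thus lies in one Bia\l ynicki-Birula cell of $\tilde\Omega$. On this cell, the invariant form $\eta$ equals its pullback by the limit map. The limit map sends our open subset to a projective variety. Hence $\eta$ vanishes on $\mathrm T_zZ$ for general $z\in Z$.

Next, choose $\lambda$-invariant functions $f_1,\dots,f_{d_y}$ on $X$ whose differentials form a basis of $(\mathrm T_y^*\Omega_y)^\lambda$. The matrix of Poisson brackets $\{f_a,f_b\}$ is invertible at $y$. The $f_a$ and their brackets are invariant, so they are constant on $\tilde q^{-1}(y)$. The Hamiltonian vectors of the $f_a$ at $z$ therefore span a symplectic subspace of $\mathrm T_z\Omega$ of dimension $d_y$, which is orthogonal to $\mathrm T_zZ$. So $\mathrm T_zZ$ is an isotropic subspace of a symplectic space of dimension $\dim\Omega-d_y$.
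\end{proof}

Let $\CF_X$ be perverse and constructible along the leaves. On a leaf $\Omega$, its cohomology sheaves lie in degrees $\leq-\dim\Omega$. By Lemma~\ref{lem:semismall}, the stalk
\[
(\tilde q_!k^*\CF_X)_y=\HO^*_{\mathrm c}(\tilde q^{-1}(y),\CF_X)
\]
lies in degrees $\leq-d_y$. The set of points $y$ with $d_y\leq d$ has dimension at most $d$. Hence $\tilde q_!k^*\CF_X\in\pD^{\leq0}$ for all $\lambda$. Applying this to $\BD\CF_X$ gives $\tilde q_*k^!\CF_X\in\pD^{\geq0}$ for all $\lambda$. Braden's theorem now proves (2). \qed

\appendix

\section{Examples}

\subsection{$\C^*\curvearrowright\mathrm T^*\C$}
Let $G=\C^*$ act on $\C^2$ with weights $\pm1$. The quotient is $\mathbf A^1$, with coordinate $t=xy$. For the constant perverse sheaf, we have $\BPS_1=\Q_{\mathbf A^1}[1]$ and $\BPS_G=\Q$.

The vanishing cycles of $(xy)^2$ form a hyperbolically perverse sheaf with $\BPS_1=\varphi^p_{t^2}\Q_{\mathbf A^1}[1]=\delta_0$. This BPS sheaf is supported outside the stable locus. So purity cannot be dropped from Theorem~\ref{thm:B}, and Theorem~\ref{thm:A} covers cases that Theorem~\ref{thm:B} does not.

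For the constant perverse sheaf on one coordinate axis, the direct image is $\delta_0\otimes\HO_G$, in degrees $0,2,4,\dots$. It is not of the shape \eqref{eq:main}. So Theorem~\ref{thm:A} does not hold for all perverse sheaves, even on a smooth symmetric stack.

\subsection{$\C^*$ acting on a minimal nilpotent orbit closure}
Let $X_n$ be the variety of traceless $n\times n$ matrices of rank at most one, with $n\geq3$. It has symplectic singularities and dimension $2n-2$. We let $G=\C^*$ act through conjugation by $\mathrm{diag}(t,1,\dots,1)$. The fixed locus is $X_{n-1}$.

The direct image of the constant perverse sheaf under the resolution $\mathrm T^*\mathbf P^{n-1}\to X_n$ is $\IC_{X_n}\oplus\delta_0$. So the intersection Poincar\'e polynomial of $X_n$ is $[n-1]$, where $[a]=1+q+\dots+q^{a-1}$ and $q$ has degree $2$. The fixed locus of the resolution is the union of $\mathrm T^*\mathbf P^{n-2}$ and a point. This gives $\BPS_G(\IC_{X_n/G})=\IC_{X_{n-1}}\oplus\delta_0$.

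By Theorem~\ref{thm:A} and Corollary~\ref{cor:iff}, the intersection Poincar\'e polynomial of $X_n\cms G$ is
\[
\frac{[n-1]-q\,[n-2]-q^{n-1}}{1-q}=[n-1].
\]
This can be checked directly. The quotient $X_n\cms G$ is the variety of $(n-1)\times(n-1)$ matrices of rank at most one, which has a small resolution by a vector bundle over $\mathbf P^{n-2}$.

\begin{thebibliography}{BDIKP25}
\bibitem[AHR20]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).
\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BDIKP25]{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u adurariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.
\bibitem[Bea00]{Bea} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).
\bibitem[BH26]{BH} C.~Bu and L.~Hennecart, \emph{Mackey formulas for smooth stacks}, arXiv:2610.29970.
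\bibitem[BM83]{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
\bibitem[Bra03]{Bra} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
\bibitem[BYD21]{BYD} R.~Bezrukavnikov and A.~Yom Din, \emph{On parabolic restriction of perverse sheaves}, Publ. Res. Inst. Math. Sci. 57 (2021).
\bibitem[Des22]{Des} P.~Descombes, \emph{Hyperbolic localization of the Donaldson--Thomas sheaf}, arXiv:2201.12215.
\bibitem[DM20]{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).
\bibitem[Efi12]{Efi} A.~Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. 148 (2012).
\bibitem[Gri98]{Gri} M.~Grinberg, \emph{A generalization of Springer theory using nearby cycles}, arXiv:math/9802042.
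\bibitem[Hen24a]{Hen1} L.~Hennecart, \emph{Cohomological integrality for weakly symmetric representations of reductive groups}, arXiv:2406.09218.
\bibitem[Hen24b]{Hen2} L.~Hennecart, \emph{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.
\bibitem[HK25]{HK} L.~Hennecart and T.~Kinjo, \emph{The BPS decomposition theorem}, arXiv:2509.21298.
\bibitem[HL14]{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.
\bibitem[Kal06]{Kal} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem[Kin94]{King} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[Kin24]{Kin} T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.
\bibitem[Kir84]{Kir84} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
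\bibitem[Kir86]{Kir86} F.~Kirwan, \emph{Rational intersection cohomology of quotient varieties}, Invent. Math. 86 (1986).
\bibitem[KN79]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.
\bibitem[KPS24]{KPS} T.~Kinjo, H.~Park and P.~Safronov, \emph{Cohomological Hall algebras for $3$-Calabi--Yau categories}, arXiv:2406.12838.
\bibitem[KS90]{KSch} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[KS11]{KS11} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem[Lun75]{Lun} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).
\bibitem[MR19]{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
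\bibitem[Nak16]{Nak} H.~Nakajima, \emph{Lectures on perverse sheaves on instanton moduli spaces}, arXiv:1604.06316.
\bibitem[P\u ad21]{Pad} T.~P\u adurariu, \emph{Noncommutative resolutions and intersection cohomology for quotient singularities}, arXiv:2103.06215.
\bibitem[Sai90]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem[Tak77]{Tak} M.~Takeuchi, \emph{Morita theorems for categories of comodules}, J. Fac. Sci. Univ. Tokyo 24 (1977).
\bibitem[Tub24]{Tub} S.~Tubach, \emph{Mixed Hodge modules on stacks}, arXiv:2407.02256.
\bibitem[Woo01]{Woo} J.~Woolf, \emph{The decomposition theorem and the intersection cohomology of quotients in algebraic geometry}, arXiv:math/0110137.
\end{thebibliography}

\end{document}
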